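# A short proof of Mashkin's stability theorem for the forced sine-Gordon kink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mashkin's theorem says that a slow sine-Gordon kink in a static force of size $\varepsilon^{k+1}$ follows an ODE on a deformed solitary manifold, with error $\varepsilon^n$, for times of order $\varepsilon^{-(k+1)/2}$. We give a short self-contained proof. The manifold comes from finitely many steps of an explicit recursion. Stability follows from one Gronwall inequality for the energy, position and momentum of the error. We use neither the implicit function theorem nor modulation theory. The proof also shows that the accuracy is not limited by the differentiability of the force in $\varepsilon$.

## 1. Introduction

### 1.1. Notation

We study
$$\partial_t(\theta,\psi)=V_f(\theta,\psi):=(\psi,\ \theta_{xx}-\sin\theta+f(x)),\qquad x\in\mathbb R. \tag{1}$$
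Let $K(x)=4\arctan e^x$ and $K_\xi=K(\cdot-\xi)$. For $|u|<1$ put $\gamma=(1-u^2)^{-1/2}$ and $Z=\gamma(x-\xi)$. The free kinks
$$W_0(\xi,u)=(\theta_0,\psi_0)=\big(K(Z),\,-u\gamma K'(Z)\big)$$
satisfy $u\partial_\xi W_0=V_0(W_0)$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the product and norm of $L^2(\mathbb R)$, and $\|\cdot\|$ for the Hilbert norm of $\mathcal H=H^1\times L^2$. The symplectic form is
$$\Omega\big((h,g),(v,w)\big)=\langle g,v\rangle-\langle h,w\rangle .$$
A *solution* of (1) means one with $(\theta-K,\psi)\in C_t\mathcal H\cap C^1_t(L^2\times H^{-1})$.

The space $H^{s,1}(\mathbb R^d)$ has norm $\|(1+|\cdot|^2)^{1/2}h\|_{H^s}$, and $X^s:=H^{s,1}(\mathbb R)$. Mashkin's space $Y_2^1(u_*)$ consists of the maps
$$(h,g,\lambda)\in C^2\big([-u_*,u_*];\ H^{3,1}(\mathbb R^2_{\xi,x})\times H^{2,1}(\mathbb R^2_{\xi,x})\times H^{2,1}(\mathbb R_\xi)\big)$$
that satisfy, for all $u$ and almost all $\xi$, the normalization
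$$\ell_{\xi,u}(h,g):=\int(1+\xi^2+x^2)\big(hK'(Z)-u\gamma\, gK''(Z)\big)\,dx=0. \tag{2}$$
(Our proof works equally well with any positive polynomial weight in (2), including $1$.)

### 1.2. The theorem

**Theorem 1** (Mashkin [M1, Theorem 2.2]). *Let $0\le k<n$ be integers and $\xi_s\in\mathbb R$. Let $F\in C^n((-1,1);X^1)$ satisfy $\partial_\varepsilon^lF(0)=0$ for $0\le l\le k$. There are $\varepsilon_0,u_*,\tilde C>0$ and a $C^n$ map*
$$(-\varepsilon_0,\varepsilon_0)\ni\varepsilon\mapsto(\hat\theta^\varepsilon,\hat\psi^\varepsilon,\lambda^\varepsilon)\in Y_2^1(u_*)$$
*with the following property. Let $0<\varepsilon<\varepsilon_0$, $\delta=\varepsilon^{(k+1)/2}$ and $W^\varepsilon=W_0+(\hat\theta^\varepsilon,\hat\psi^\varepsilon)$. Suppose that*

- *(a) $|u_s|\le\tilde C\delta$;*
- *(b) $\Omega(\partial_\xi W^\varepsilon(\xi_s,u_s),z_0)=\Omega(\partial_uW^\varepsilon(\xi_s,u_s),z_0)=0$;*
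- *(c) $\|z_0\|\le\varepsilon^n$.*

*Then (1), with $f=F(\varepsilon)$ and initial value $W^\varepsilon(\xi_s,u_s)+z_0$, has a unique solution on $[0,T]$, where $T=1/(\tilde C\delta)$. It has the form $W^\varepsilon(\xi(t),u(t))+(v(t),w(t))$, where*
$$\dot\xi=u,\qquad\dot u=\lambda^\varepsilon(\xi,u),\qquad(\xi,u)(0)=(\xi_s,u_s), \tag{3}$$
$$\sup_{[0,T]}\|v\|_{H^1}^2+\sup_{[0,T]}\|w\|_2^2\le\tilde C\varepsilon^{2n}. \tag{4}$$
*In the variables $\delta t$, $\xi$, $u/\delta$, system (3) converges as $\varepsilon\to0$ to a fixed system. The limit is a nontrivial perturbation of uniform motion if condition (ND) below holds.*

To state the condition, let $\chi(\xi)$ be smooth, equal to $1$ for $|\xi|\le|\xi_s|+3$ and to $0$ for $|\xi|\ge|\xi_s|+4$. Put
$$\mathfrak M(h,g,\lambda)=\big(u\partial_\xi h-g,\ -h_{xx}+h\cos\theta_0+u\partial_\xi g\big)+\lambda\,\partial_uW_0 .$$

**(ND)** For some such $\chi$, we have $(0,\chi\,\partial_\varepsilon^{k+1}F(0))=\mathfrak M(\bar h,\bar g,\bar\lambda)$ with $\bar\lambda(\cdot,0)\not\equiv0$.

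We shall see that $\partial_\varepsilon^{k+1}F(0)\neq0$ already suffices.

**Time regularity.** One clause of the printed statement needs a correction. It asserts $(v,w)\in C^1([0,T];\mathcal H)$. By (1), this forces $w(0)\in H^1$ for any choice of manifold in $Y^1_2(u_*)$, and (a)–(c) do not imply that. We prove the sharp version: $(v,w)$ always lies in $C_t\mathcal H\cap C^1_t(L^2\times H^{-1})$, and it lies in $C^1_t\mathcal H$ exactly when $z_0\in H^2\times H^1$.

### 1.3. Earlier work

Orbital stability of the free kink is due to Henry, Perez and Wreszinski [HPW]. Stuart [S] treated perturbed kinks with error $\varepsilon$ up to time $1/\varepsilon$. Theorem 1 and the invariance equation used in §4 come from [M1], which is based on the thesis [M0]. The sequel [M2] uses the same construction for forces analytic in $\varepsilon$ and data on the manifold.

I know of no proof of Theorem 1 other than Mashkin's. That argument has two parts.

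- **The manifold** (§3 and two appendices of [M1]). It inverts $\mathfrak M$ on weighted spaces over $\mathbb R^2$, and applies the implicit function theorem $n$ times in spaces of decreasing regularity.
- **Stability** (§§4–9 of [M1]). It constructs a uniform symplectic decomposition, derives modulation equations, and proves coercivity of a Lyapunov function by compactness. It then compares the modulation parameters with the solution of (3).

### 1.4. What is new

We replace the first part by Lemmas 4 and 5, and the second by Lemma 3. No result of [M1] is used. Two observations make this possible.

1. The theorem concerns only slow kinks, so we can expand jointly in the velocity $u$ and the force $f$ itself. Only the ordinary differential operator of the kink *at rest* has to be inverted.
2. The solution can be compared directly with the final ODE trajectory. The energy of the error controls everything except translation, and the exact momentum balance controls translation.

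The argument gives a stronger theorem. Put
$$\mathcal P=\mathbb R\times(-1,1)\times X^1,\qquad \mathcal Y=X^3\times X^2\times\mathbb R .$$

**Theorem 2.** *For every $S>0$ there is a constant $C_S$, and for every integer $m\ge2$ there is a smooth map $y=(h,g,\lambda):\mathcal P\to\mathcal Y$ of the variables $(\xi,u,f)$, with the following properties. The map $y$ satisfies (2) and vanishes for $f=0$. Put $W=W_0+(h,g)$. Let $\xi_s\in\mathbb R$, let $\mu>0$ be small enough in terms of $m,S,\xi_s$, and suppose that*
$$\|f\|_{X^1}\le\mu^2,\qquad|u_s|\le\mu,\qquad\mu^m\le\eta\le\mu/C_S .$$

*(i) On the rectangle $D=\{|\xi-\xi_s|\le S(1+S),\ |u|\le(1+S)\mu\}$ we have, uniformly,*
$$\lambda=-\tfrac18\langle f,K_\xi'\rangle+O(\mu^3).$$
*The solution of $\dot\xi=u$, $\dot u=\lambda(\xi,u,f)$ starting at $(\xi_s,u_s)$ stays in $D$ for $0\le t\le S/\mu$.*

*(ii) Suppose that $W(\xi(t),u(t),f)+z(t)$ solves (1), with $\|z(0)\|\le\eta$ and $\Omega(\partial_\xi W(\xi_s,u_s,f),z(0))=0$. Then $\|z(t)\|\le C_S\eta$ for $0\le t\le S/\mu$.*

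Here the order $m$ and the slow time $S$ are arbitrary, and no regularity in a parameter $\varepsilon$ is assumed. Only one orthogonality condition is needed.

The ingredients have precedents. The recursion is in the spirit of the slow-manifold iterations of Fraser, Roussel and MacKay; see [KW]. Moutinho [Mo] combines approximate solutions of arbitrary order with energy estimates for slow kink collisions. Treating the zero mode separately goes back to [S]. Jendrej, Kowalczyk and Lawrie [JKL] use a momentum variable with a quadratic correction.

## 2. Two standard facts

**The operator of the kink at rest.** We have $K'=2\operatorname{sech}x$, $\|K'\|_2^2=8$, $K''=\sin K$ and $|K''|\le K'$. Let
$$L_\xi=-\partial_x^2+\cos K_\xi=-\partial_x^2+1-2\operatorname{sech}^2(x-\xi),$$
a self-adjoint operator with domain $H^2$. With $B=\partial_x+\tanh(x-\xi)$ we have $L_\xi=B^*B$ and $BB^*=1-\partial_x^2$. Hence $L_\xi\ge0$, $\ker L_\xi=\mathbb RK_\xi'$, and
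$$\|L_\xi v\|_2^2=\|Bv\|_{H^1}^2\ge\|Bv\|_2^2=\langle L_\xi v,v\rangle .$$
By the spectral theorem, $L_\xi\ge1$ on $\{K'_\xi\}^\perp$, so it is invertible there. Also, for $v\in H^1$,
$$\|v\|_{H^1}^2\le\langle L_\xi v,v\rangle+2\|v\|_2^2\le3\langle L_\xi v,v\rangle+\tfrac14\langle v,K_\xi'\rangle^2. \tag{5}$$

**The Cauchy problem.** Let $f\in H^1$. For $q=\theta-K$, equation (1) reads
$$q_{tt}-q_{xx}+q=q+\sin K-\sin(K+q)+f .$$
The right side is a globally Lipschitz map $H^1\to L^2$, and the Klein–Gordon group is unitary on $\mathcal H$. Picard iteration in Duhamel's formula therefore gives a unique global solution, which depends continuously on its data in $\mathcal H$.

The right side is also continuous $H^1\to H^1$. So Duhamel's formula shows that data in $H^2\times H^1$ give $(q,q_t)\in C_t(H^2\times H^1)\cap C^1_t\mathcal H$. Conversely, if $(q,q_t)\in C^1_t\mathcal H$, the equation gives $(q,q_t)\in H^2\times H^1$.

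## 3. Slow approximate kinks stay close to true solutions

**Lemma 3.** *There is an absolute constant $A\ge1$ with the following property. Let $0<\nu\le1$, $\eta>0$, $f\in H^1$ and $\xi\in C^1[0,T]$. Let*
$$W=(\Theta,\Psi)\in(K,0)+C^1([0,T];H^2\times H^1),\qquad R=(R_1,R_2)=\dot W-V_f(W).$$
*Assume that on $[0,T]$*
$$\|f\|_2\le\nu^2,\qquad|\dot\xi|\le\nu,\qquad\|W-(K_\xi,0)\|\le\nu,\qquad\|R\|\le\nu^2\eta. \tag{6}$$
*Let $(\theta,\psi)=W+z$, with $z=(v,w)$, be a solution of (1) such that*
$$\|z(0)\|\le\eta,\qquad|\langle w(0),K'_{\xi(0)}\rangle|\le\nu\eta. \tag{7}$$
*If $Ae^{A\nu T}\eta<\nu$, then $\|z(t)\|\le Ae^{A\nu t}\eta$ on $[0,T]$.*

*Proof.* The error satisfies
$$\dot v=w-R_1,\qquad\dot w=-L_\xi v-r-R_2,\qquad r:=\sin(\Theta+v)-\sin\Theta-v\cos K_\xi .$$
Define its energy, position and momentum by
$$E=\|w\|_2^2+\langle L_\xi v,v\rangle,\qquad a=\langle v,K_\xi'\rangle,\qquad p=\langle\psi,\theta_x\rangle-\langle\Psi,\Theta_x\rangle .$$
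Then
$$\begin{aligned}
\dot E&=-2\langle w,r+R_2\rangle-2\langle L_\xi v,R_1\rangle+\dot\xi\int K_\xi'\sin K_\xi\;v^2\,dx,\\
\dot a&=\langle w,K_\xi'\rangle-\langle R_1,K_\xi'\rangle-\dot\xi\,\langle v,K_\xi''\rangle,\\
\dot p&=\langle f,v_x\rangle-\langle R_2,\Theta_x\rangle-\langle\Psi,\partial_xR_1\rangle .
\end{aligned} \tag{8}$$
The last identity uses $\int\partial_x(\tfrac12\psi^2+\tfrac12\theta_x^2+\cos\theta)\,dx=0$, and the same fact for $(\Theta,\Psi)$. These computations are valid when $z(0)\in H^2\times H^1$. The quantities $E,a,p$ and the right sides of (8) are continuous in $z\in\mathcal H$. So the time-integrated identities, and hence (8), extend to all solutions by continuous dependence.

Put
$$N=E+a^2+\nu^{-2}p^2+\eta^2 .$$
By (5), $\|z\|^2\le3N$. We work on the maximal interval $[0,T']\subset[0,T]$ on which $\|z\|\le\nu$. All implied constants below are absolute.

Since $|r|\le(|\Theta-K_\xi|+|v|)|v|$ and $\|\cdot\|_\infty\le\|\cdot\|_{H^1}$, we have $\|r\|_2\le2\nu\|z\|$. Moreover,
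$$|p-\langle w,K_\xi'\rangle|=|\langle w,\theta_x-K_\xi'\rangle+\langle\Psi,v_x\rangle|\le3\nu\|z\|. \tag{9}$$
Insert these bounds and (6) into (8), using $|\langle L_\xi v,R_1\rangle|\le\|v\|_{H^1}\|R_1\|_{H^1}$. This gives
$$|\dot E|\lesssim\nu\|z\|(\|z\|+\eta),\qquad|\dot a|\lesssim|p|+\nu(\|z\|+\eta),\qquad|\dot p|\lesssim\nu^2(\|z\|+\eta).$$
Each of $\|z\|$, $\eta$, $|a|$ and $|p|/\nu$ is at most $\sqrt{3N}$. Hence $\dot N\le C\nu N$ with an absolute constant $C$.

By (7) and (9), $N(0)\le(1+8+16+1)\eta^2$. Gronwall's inequality gives $\|z(t)\|\le Ae^{A\nu t}\eta$ on $[0,T']$, with $A=\max(9,C)$. This bound is less than $\nu$, so $T'=T$. ∎

## 4. The manifold

In this section all objects are smooth Banach-valued functions of $(\xi,u,f)\in\mathcal P$. We never translate $f$, so $\partial_\xi$ costs no regularity in $x$.

Two facts guarantee smoothness. First, by exponential decay, $W_0-(K,0)$ is smooth in $(\xi,u)$ with values in every $X^s\times X^s$. Second, $X^1$ is a Banach algebra on which $\sin K$ and $\cos K$ are bounded multipliers. By the addition formulas, $\sin(K+q)-\sin K$ and $\cos(K+q)-\cos K$ are then everywhere convergent power series in $q\in X^1$.

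For a smooth map $y=(h,g,\lambda):\mathcal P\to\mathcal Y$, put $W=W_0+(h,g)$ and define the defect
$$R(y)=(u\partial_\xi+\lambda\partial_u)W-V_f(W).$$
Along a solution of $\dot\xi=u$, $\dot u=\lambda$, this is the function $R$ of Lemma 3. Since $u\partial_\xi W_0=V_0(W_0)$,
$$R(y)=My-(0,f)+Q(y), \tag{10}$$
where
$$\begin{aligned}
My&=(-g,\ L_\xi h-\lambda K_\xi'),\\
Q(y)&=u\,\partial_\xi(h,g)+\lambda\,\partial_u(h,g)+\lambda\big[\partial_uW_0+(0,K_\xi')\big]\\
&\quad+\big(0,\ \sin(\theta_0+h)-\sin\theta_0-h\cos K_\xi\big).
\end{aligned}$$
Both are smooth maps from $\mathcal P$ to $\mathcal Z:=X^2\times X^1$.

**Lemma 4.** *There are bounded linear operators $G=G(\xi,u):\mathcal Z\to\mathcal Y$, smooth in $(\xi,u)\in\mathbb R\times(-1,1)$, such that $(h,g,\lambda)=G\rho$ satisfies $M(h,g,\lambda)=\rho$ and (2). Moreover, $\lambda=-\frac18\langle\rho_2,K_\xi'\rangle$.*

*Proof.* Consider $M(h,g,\lambda)=(\rho_1,\rho_2)$. The first component says $g=-\rho_1$. The second says $L_\xi h=\rho_2+\lambda K_\xi'$. By §2, it is solvable in $H^2$ exactly for the stated $\lambda$, and $h$ is then unique up to a multiple of $K_\xi'$.

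Every such $h$ satisfies
$$h-h_{xx}=\rho_2+\lambda K_\xi'+2\operatorname{sech}^2(x-\xi)\,h\in X^1 .$$
The inverse of $1-\partial_x^2$ is convolution with $\frac12e^{-|x|}$, which preserves $X^1$. So $h$ and $h_{xx}$ lie in $X^1$, that is, $h\in X^3$.

Since $\ell_{\xi,u}(K_\xi',0)>0$, the value of $\ell_{\xi,u}(h,g)$ can be prescribed, and it then determines $h$. Thus $(M,\ell):\mathcal Y\to\mathcal Z\times\mathbb R$ is a bounded bijection. It is smooth in $(\xi,u)$ in operator norm, and hence so is its inverse. Put $G\rho=(M,\ell)^{-1}(\rho,0)$. ∎

We now give $u$ weight one and $f$ weight two. For a smooth map $\phi$ on $\mathcal P$, write $\phi\in\mathcal O_j$ if
$$\partial_u^iD_f^l\phi(\xi,0,0)=0\qquad\text{for all }\xi\text{ whenever }i+2l<j .$$
Thus $u\in\mathcal O_1$ and $f\in\mathcal O_2$, and $\mathcal O_1$ consists of the maps that vanish at $(u,f)=0$. The definition and Leibniz's rule give, for any bounded bilinear product,
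$$\mathcal O_i\cdot\mathcal O_j\subset\mathcal O_{i+j},\qquad\partial_\xi\mathcal O_j\subset\mathcal O_j,\qquad\partial_u\mathcal O_j\subset\mathcal O_{j-1}.$$
If $\phi\in\mathcal O_j$, then as $\mu\to0$,
$$\phi=O(\mu^j)\quad\text{uniformly for bounded }\xi,\ \ |u|\le C\mu,\ \ \|f\|_{X^1}\le\mu^2. \tag{11}$$
To see this, expand $\phi$ in $(u,f)$ to degree $j-1$. Each nonzero Taylor term is $O(|u|^i\|f\|_{X^1}^l)$ with $i+2l\ge j$. The remainder is $O((|u|+\|f\|_{X^1})^j)$, because the continuous $j$-th derivative is bounded near any compact set of points $(\xi,0,0)$.

**Lemma 5.** *Define*
$$y_0=0,\qquad y_{j+1}=G\big((0,f)-Q(y_j)\big).$$
*Each $y_j:\mathcal P\to\mathcal Y$ is smooth, satisfies (2), and vanishes for $f=0$. For $j\ge1$,*
$$y_j\in\mathcal O_2,\qquad\lambda_j+\tfrac18\langle f,K_\xi'\rangle\in\mathcal O_3,\qquad R(y_j)\in\mathcal O_{j+2}.$$

*Proof.* Smoothness, (2) and the vanishing for $f=0$ follow at once by induction. For the rest, we show that $Q$ gains one order:
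$$y,\tilde y\in\mathcal O_2,\quad y-\tilde y\in\mathcal O_j\quad\Longrightarrow\quad Q(y)-Q(\tilde y)\in\mathcal O_{j+1}. \tag{12}$$
Take the four terms of $Q$ in turn.

- The first is linear in $y$ and carries the factor $u\in\mathcal O_1$.
- The second contributes $(\lambda-\tilde\lambda)\,\partial_u(h,g)+\tilde\lambda\,\partial_u(h-\tilde h,g-\tilde g)$, which lies in $\mathcal O_j\mathcal O_1+\mathcal O_2\mathcal O_{j-1}$.
- The third is linear in $y$. Its bracket lies in $\mathcal O_1$, because $\partial_uW_0(\xi,0)=(0,-K_\xi')$.
- The fourth contributes
$$(h-\tilde h)\int_0^1\big[\cos(\theta_0+\tilde h+s(h-\tilde h))-\cos K_\xi\big]\,ds .$$
The integral is a smooth $X^1$-valued map that vanishes at $(u,f)=0$, so it lies in $\mathcal O_1$.

This proves (12). Now $y_1=G(0,f)\in\mathcal O_2$. For $j\ge1$, (10) and the recursion give
$$R(y_j)=Q(y_j)-Q(y_{j-1}),\qquad y_{j+1}-y_j=-G\,R(y_j).$$
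By (12) and induction, both lie in $\mathcal O_{j+2}$. In particular $y_j-y_1\in\mathcal O_3$. Finally, $\lambda_1=-\frac18\langle f,K_\xi'\rangle$ by Lemma 4. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

Take $y=y_{m+1}$ and $C_S=Ae^{3AS(1+S)}$. Both $y$ and $W_0-(K_\xi,-uK_\xi')$ lie in $\mathcal O_2$. So Lemma 5 and (11) give, uniformly on $D$,
$$\lambda=-\tfrac18\langle f,K_\xi'\rangle+O(\mu^3),\qquad\|R(y)\|=O(\mu^{m+3}), \tag{13}$$
and, with errors measured in $\mathcal H$,
$$W=(K_\xi,-uK_\xi')+O(\mu^2),\qquad\partial_\xi W=(-K_\xi',uK_\xi'')+O(\mu^2). \tag{14}$$

For small $\mu$, (13) gives $|\lambda|\le\mu^2/2$ on $D$. As long as the trajectory is in $D$ and $t\le S/\mu$, it therefore satisfies $|u|\le(1+S/2)\mu$ and $|\xi-\xi_s|\le S(1+S/2)$. So it cannot reach the boundary of $D$. This proves (i).

For (ii), apply Lemma 3 to $W(\xi(t),u(t),f)$ with $\nu=3(1+S)\mu$ and $T=S/\mu$. The first two bounds in (6) are clear. For small $\mu$, the other two follow from (13), (14) and $\eta\ge\mu^m$:
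$$\|W-(K_\xi,0)\|\le\sqrt8\,(1+S)\mu+O(\mu^2)\le\nu,\qquad\|R\|\le\mu^{m+2}\le\nu^2\eta .$$
By (14), the orthogonality condition reads
$$\langle w(0),K'_{\xi_s}\rangle=-u_s\langle v(0),K''_{\xi_s}\rangle+O(\mu^2\eta).$$
The right side has modulus at most $(\sqrt8\,\mu+O(\mu^2))\eta\le\nu\eta$, so (7) holds. Finally, $Ae^{A\nu T}\eta=C_S\eta\le\mu<\nu$. Lemma 3 now gives (ii). ∎

### Proof of Theorem 1

**The map.** Take $y$ from Theorem 2 with $m=2n+1$. Fix any $u_*\in(0,1)$ and a cutoff $\chi$ as in §1.2, and set
$$(\hat\theta^\varepsilon,\hat\psi^\varepsilon,\lambda^\varepsilon)(\xi,u)=\chi(\xi)\,y(\xi,u,F(\varepsilon)).$$
This satisfies (2). By the chain rule, its derivatives of any order in $(\xi,u)$ and of order at most $n$ in $\varepsilon$ are jointly continuous with values in $\mathcal Y$. They are thus uniformly continuous on compact sets. Hence the map is $C^n$ in $\varepsilon$ with values in $C^2([-u_*,u_*];C^3(J;\mathcal Y))$, where $J$ is a compact interval containing the support of $\chi$. For functions supported in $\xi\in J$, this norm dominates the norm of $Y_2^1(u_*)$. So the map is $C^n$ into $Y_2^1(u_*)$.

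**The estimate.** Since $k+1\le n$, Taylor's formula in $X^1$ gives
$$F(\varepsilon)=\delta^2(f_0+o(1)),\qquad f_0=\frac{\partial_\varepsilon^{k+1}F(0)}{(k+1)!}.$$
Let $C_1$ be the constant $C_S$ for $S=1$. Choose $\tilde C\ge2C_1^2$ with $\tilde C^2>\|f_0\|_{X^1}$, and put
$$S=1,\qquad f=F(\varepsilon),\qquad\mu=\tilde C\delta,\qquad\eta=\varepsilon^n .$$
For small $\varepsilon$ we have $\|f\|_{X^1}\le\mu^2$ and
$$\mu^m\le\tilde C^m\varepsilon^{n+1/2}\le\eta\le\delta^2\le\mu/C_1 .$$
By (a), Theorem 2(i) applies on $[0,1/\mu]=[0,T]$. The trajectory stays in $|\xi-\xi_s|\le2$, where $\chi=1$. So it is the solution of (3), and $W^\varepsilon=W$ near it. By (b) and (c), Theorem 2(ii) gives $\|(v,w)\|\le C_1\varepsilon^n$ on $[0,T]$, which implies (4).

Existence and uniqueness were shown in §2. So was the time regularity stated in §1.2, because $W^\varepsilon(\xi(t),u(t))-(K,0)$ is smooth in $t$ with values in $X^3\times X^2$.

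**The limiting motion.** With $s=\delta t$ and $\hat u=u/\delta$, system (3) becomes
$$\frac{d\xi}{ds}=\hat u,\qquad\frac{d\hat u}{ds}=\delta^{-2}\lambda^\varepsilon(\xi,\delta\hat u).$$
By Theorem 2(i), the trajectory lies in the fixed rectangle $|\xi-\xi_s|\le2$, $|\hat u|\le2\tilde C$. Uniformly on this rectangle,
$$\delta^{-2}\lambda^\varepsilon(\xi,\delta\hat u)\longrightarrow\Lambda(\xi):=-\tfrac18\langle f_0,K_\xi'\rangle=-\tfrac14(f_0*\operatorname{sech})(\xi).$$
The limit is therefore Newton's equation $\xi''=\Lambda(\xi)$.

The Fourier transform of $\operatorname{sech}$ is $\pi\operatorname{sech}(\pi\omega/2)$, which is positive and decays exponentially. Hence $\Lambda$ is real analytic, and if $f_0\ne0$ it vanishes identically on no interval.

At $u=0$ the operator $\mathfrak M$ equals $M$. Pairing the second component of the equation in (ND) with $K_\xi'$ gives $\bar\lambda(\cdot,0)=(k+1)!\,\chi\Lambda$. So (ND) implies $f_0\neq0$, and the limit is a nontrivial perturbation of uniform motion. ∎

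**Remark.** Avoiding the inversion of $\mathfrak M$ also avoids a gap in the arXiv version of [M1]. Proposition 3.2 there asserts that $\mathfrak M$ maps $Y_2^1(u_*)$ onto $C^2([-u_*,u_*];H^{2,1}(\mathbb R^2)\times H^{1,1}(\mathbb R^2))$. Take the right side $(0,b(\xi)K_\xi')$ with a compactly supported $b\in H^1\setminus H^2$. The pairing just used forces $\lambda(\cdot,0)=-b\notin H^2$, so that proposition fails as stated. Theorem 1 asserts the existence of a suitable manifold, and §4 constructs one without it.

## References

- [HPW] D. B. Henry, J. F. Perez, W. F. Wreszinski, *Stability theory for solitary-wave solutions of scalar field equations*, Comm. Math. Phys. 85 (1982).
- [JKL] J. Jendrej, M. Kowalczyk, A. Lawrie, *Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line*, arXiv:1911.02064.
- [KW] K. U. Kristiansen, C. Wulff, *Exponential estimates of symplectic slow manifolds*, arXiv:1208.4219.
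- [M0] T. Mashkin, *Stability of the solitary manifold of the sine-Gordon equation*, dissertation, Universität zu Köln, 2017.
- [M1] T. Mashkin, *Stability of the solitary manifold of the perturbed sine-Gordon equation*, J. Math. Anal. Appl. 486 (2020), no. 2; arXiv:1705.05713. Statements and numbering are quoted from the arXiv version.
- [M2] T. Mashkin, *Invariant virtual solitary manifold of the perturbed sine-Gordon equation*, arXiv:1801.10592.
- [Mo] A. Moutinho, *Approximate kink-kink solutions for the $\phi^6$ model in the low-speed limit*, arXiv:2211.09714; *On the kink-kink collision problem for the $\phi^6$ model with low speed*, arXiv:2211.09749.
- [S] D. M. A. Stuart, *Perturbation theory for kinks*, Comm. Math. Phys. 149 (1992).
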